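# Mixing of ARCH processes by rescaling the innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the mixing theorems of Fryzlewicz and Subba Rao for time-varying ARCH($p$) and ARCH($\infty$) processes. The future of the process is exactly the output of the same recursion, started from zero and driven by slightly rescaled innovations. Undoing the rescalings one at a time gives an inequality that covers both models and both $\alpha$- and $\beta$-mixing. The proof needs fewer hypotheses than the original and improves the ARCH($\infty$) rates. For ARCH($p$) it gives the optimal geometric rate. We also show that the numerical rate printed in the original theorem is false for $p\ge3$.

## 1. Introduction

### 1.1 Setting

Let $(Z_n)_{n\in\mathbb Z}$ be i.i.d. positive random variables with mean $1$ and density $f$. Consider the (squared) ARCH equation

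$$
X_n=Z_n\,\sigma_n(X),\qquad \sigma_n(x)=a_0(n)+\sum_{j\ge1}a_j(n)\,x_{n-j},
\tag{1}
$$

with deterministic coefficients $a_j(n)\ge0$. We assume throughout:

* **(A1)** $\omega:=\inf_n a_0(n)>0$, $\sup_n a_0(n)<\infty$, and $\sup_n\sum_{j\ge1}a_j(n)\le\rho$ for some $\rho=1-\delta\in(0,1)$.
* **(A2)** There is $K<\infty$ such that $\int|f(u)-f(cu)|\,du\le K(c-1)$ for all $c\ge1$.

These are Assumptions 3.1(i)–(iii) of Fryzlewicz and Subba Rao [FS], with infinitely many lags allowed. For $\beta$-mixing, [FS] require a stronger condition, which we will not need:

* **(A2′)** $\int\sup_{1\le\tau\le c}|f(u)-f(\tau u)|\,du\le K(c-1)$ for all $c\ge1$.

As in [FS], $X$ is the causal (Volterra series) solution. It is the increasing limit, as $s\to-\infty$, of the recursion (1) started from zero at all times $\le s$. Thus $X_n$ is a function of $(Z_i)_{i\le n}$. By induction and monotone convergence,

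$$M:=\sup_n\mathbb E X_n\le \sup_n a_0(n)/(1-\rho)<\infty .$$

For $\sigma$-fields $\mathcal F,\mathcal G$, let

$$
\alpha(\mathcal F,\mathcal G)=\sup|\mathbb P(F\cap G)-\mathbb P(F)\mathbb P(G)|,\qquad
\beta(\mathcal F,\mathcal G)=\sup\sum_{i,j}|\mathbb P(F_i\cap G_j)-\mathbb P(F_i)\mathbb P(G_j)|.
$$

The first supremum is over events, and the second over finite partitions, from $\mathcal F$ and $\mathcal G$ respectively. This is the normalisation of [FS], and $\alpha\le\beta\le2$. Write $\mathcal X_s^t=\sigma(X_n:s\le n\le t)$ and

$$\beta(k)=\sup_t\beta(\mathcal X_{-\infty}^t,\mathcal X_{t+k}^\infty),$$

and define $\alpha(k)$ likewise.

### 1.2 Known results

The theorems of [FS] are as follows.

**(I) Time-varying ARCH($p$)** [FS, Theorem 3.1]. If $a_j(n)=0$ for $j>p$, then $\alpha(k)\le C\lambda^k$ with $\lambda<1$. Under (A2′) the same holds for $\beta(k)$. This is printed for every $\lambda\in(\sqrt\rho,1)$.

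**(II) ARCH($\infty$)** [FS, Theorem 4.1]. Suppose that $a_j(n)=a_j$ and that $\mathbb EX_0^\nu<\infty$ for some $\nu>1$. Put $\theta=\nu/(\nu+1)$, and define $\psi_l\ge0$ by $\sum_{l\ge0}\psi_lz^l=(1-\sum_{j\ge1}a_jz^j)^{-1}$. Then

$$
\alpha(k)\le C\,(\mathbb EX_0^\nu)^{1-\theta}\sum_{i\ge0}\Big(\frac{P_{k,i}}{a_0}\Big)^{\theta},
\tag{2}
$$

where

$$
P_{k,i}=\sum_{s\ge0}\ \sum_{j=s+1}^{k+s}a_j\sum_{l=0}^{k+s-j}\psi_l\,a_{k+s-j-l+i}+\sum_{s\ge0}a_{k+s+i}.
$$

Under (A2′) the same holds for $\beta(k)$. The stated rates are $O(k^{4-\theta d})$ when $a_j$ and $\psi_j$ are of order $j^{-d}$, and $O(kq^{k/2})$ when they are of order $q^j$ with $0<q<1$.

**(III) One future observation** [FS, Theorem 4.2]. In the setting of (II), $\alpha(\mathcal X_{-\infty}^0,\mathcal X_k^k)$ obeys the bound (2) with $P_{k,i}$ replaced by $Q_{k,i}=\sum_{l=0}^{k-1}\psi_l\,a_{k-l+i}$. The stated polynomial rate is $O(k^{2-\theta d})$.

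The proofs in [FS] use a general proposition on conditional densities and twelve lemmas. They expand the process in matrix products or Volterra series, truncate the past, and optimise over the truncation levels. I know of no other published proof of (I)–(III) in this generality.

For stationary models of finite order, geometric $\beta$-mixing was known earlier from Markov chain theory [B, CC]. The simplest related arguments I know use coupling:

* One-shot coupling [RR] lets two copies of a chain contract and then tries to make them meet. Sixta and Rosenthal [SR] apply it to first-order ARCH-type Markov chains.
* Doukhan and Neumann [DN] treat nonlinear, possibly nonstationary GARCH models of finite order. Under a weak contraction condition they obtain the rate $O(\lambda^{\sqrt k})$.
* Doukhan, Leucht and Neumann [DLN] obtain a geometric rate for nonstationary INGARCH(1,1) models by a coupling in three phases. They remark that their approach also applies to Gaussian GARCH models.

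In another direction, Heinrichs [He] gives a bound for $\beta(k)$ in terms of physical dependence. It assumes derivative bounds on the joint and conditional densities of the entire future.

### 1.3 What is new

We prove one inequality, Theorem 2, from one elementary lemma. Statement (I) follows by a one-line induction, and (II) and (III) follow by solving a scalar renewal equation.

Compared with [FS], the proof has no conditional densities of the process, no matrix or series estimates, no truncation and no optimisation. Compared with [DN, DLN], it needs no enlarged probability space, no maximal coupling, and no tracking of the event that two copies have agreed so far. It does not use the Markov property, so infinite memory requires no separate argument.

The conclusions are also stronger. Under (A1) and (A2) alone, with neither (A2′) nor a moment of order $\nu>1$, we obtain the following bounds for $\beta$.

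| Model | [FS] | This paper |
|---|---|---|
| Time-varying ARCH($p$) | geometric | $(4KMp/\omega)\,\rho^{k/p}$, with optimal base |
| ARCH($\infty$), decay $j^{-d}$, $d>2$ | $O(k^{4-\theta d})$ | $O(k^{2-d})$ |
| One future observation, decay $j^{-d}$, $d>1$ | $O(k^{2-\theta d})$ | $O(k^{1-d})$ |
| ARCH($\infty$), decay $q^j$ | $O(kq^{k/2})$ | $O(k^2q^k)$ |

Three details of the printed statements are false and must be corrected. Section 5 gives a counterexample to each.

1. The range $\lambda>\sqrt\rho$ in (I) is valid for $p\le2$, where we prove it, but fails for every $p\ge3$. The correct threshold is $\rho^{1/p}$.
2. The constant $C$ in (II) and (III) is printed as a function of $\nu$ alone. It must also depend on $K$.
3. The printed form of $Q_{k,i}$ has an extra factor $a_l$. Above we stated the form that the proof in [FS] gives.

**Credit for ideas.** Comparing with a zero past, and the scale estimate (3) below, are already in [FS]. Contracting first and paying in total variation afterwards is the principle of one-shot coupling [RR]. Steering a process by changing its noise is the idea of asymptotic or generalised coupling [Ha, BKS, KS]; see also [V] for discrete time with memory. Lemma 1 is a standard type of estimate, proved by Lindeberg's replacement method. The contribution here is the explicit splice (6)–(7), which reduces all of (I)–(III) to that lemma.

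## 2. The main inequality

Write $d_{TV}(U,U')=\sup_F|\mathbb P(U\in F)-\mathbb P(U'\in F)|$. This distance does not increase when the same measurable map is applied to $U$ and $U'$.

**Lemma 1.** *Let $H$ be a function of $(Z_i)_{i\le0}$. For each $n\ge1$, let $c_n\ge1$ be a function of $(Z_i)_{i<n}$. Then, for $1\le N\le\infty$,*

$$
d_{TV}\Big(\big(H,(c_nZ_n)_{n=1}^N\big),\ \big(H,(Z_n)_{n=1}^N\big)\Big)\le K\sum_{n=1}^N\mathbb E(c_n-1).
$$

*Proof.* Let $c\ge1$ be a constant and $F$ a Borel set. Since $cf(cu)\ge f(cu)$, assumption (A2) gives

$$\mathbb P(Z_0\in F)-\mathbb P(Z_0/c\in F)=\int_F\big(f(u)-cf(cu)\big)\,du\le K(c-1).$$

Applying this also to the complement of $F$, we get

$$d_{TV}(cZ_0,Z_0)=d_{TV}(Z_0,Z_0/c)\le K(c-1).\tag{3}$$

For finite $N$ and $0\le n\le N$, put

$$Y^{(n)}=(H,\,c_1Z_1,\dots,c_nZ_n,\,Z_{n+1},\dots,Z_N).$$

The vectors $Y^{(n)}$ and $Y^{(n-1)}$ differ in one entry, which is $c_nZ_n$ in the first and $Z_n$ in the second. All other entries, and $c_n$ itself, are functions of $(Z_i)_{i\ne n}$. Conditioning on these variables and using (3) gives $d_{TV}(Y^{(n)},Y^{(n-1)})\le K\,\mathbb E(c_n-1)$. Now sum over $n$.

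For $N=\infty$, the sets on which the two laws differ by at most the asserted bound form a monotone class. This class contains the algebra of cylinder sets, so it contains all measurable sets. ∎

A shift of time leaves $\omega,\rho,K,M$ unchanged, so it suffices to let the past end at time $0$. Define deterministic numbers

$$
e_n=M\quad(n\le0),\qquad e_n=\sum_{j\ge1}a_j(n)\,e_{n-j}\quad(n\ge1).
\tag{4}
$$

**Theorem 2.** *Assume (A1) and (A2). For every integer $k\ge1$ and $k\le N\le\infty$,*

$$
\beta(\mathcal X_{-\infty}^0,\mathcal X_k^N)\le\frac{4K}{\omega}\sum_{n=k}^Nb_n,
\qquad\text{where}\quad b_n=\sum_{i<k}a_{n-i}(n)\,e_i\le e_n .
\tag{5}
$$

*Proof.* Restart the recursion from zero, and splice in the true process from time $k$ onwards:

$$
V_n=\begin{cases}0,&n\le0,\\ Z_n\,\sigma_n(V),&0<n<k,\\ X_n,&n\ge k.\end{cases}
\tag{6}
$$

For $0<n<k$ we have $X_n-V_n=Z_n\sum_{j\ge1}a_j(n)(X_{n-j}-V_{n-j})$, and $Z_n$ is independent of the sum. By induction, $0\le V_n\le X_n$ and $\mathbb E(X_n-V_n)\le e_n$ for all $n<k$.

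Set $c_n=1$ for $0<n<k$, and $c_n=\sigma_n(X)/\sigma_n(V)$ for $n\ge k$. Then $c_n\ge1$ is a function of $(Z_i)_{i<n}$, and

$$V_n=(c_nZ_n)\,\sigma_n(V)\qquad\text{for all }n\ge1.\tag{7}$$

Since $\sigma_n(V)\ge\omega$ and $V_i=X_i$ for $i\ge k$,

$$
\mathbb E(c_n-1)\le\frac1\omega\sum_{i<k}a_{n-i}(n)\,\mathbb E(X_i-V_i)\le\frac{b_n}{\omega}\qquad(n\ge k).
$$

Let $\Phi$ be the deterministic map that sends $(z_n)_{n=1}^N$ to $(v_n)_{n=k}^N$, where $v_n=0$ for $n\le0$ and $v_n=z_n\sigma_n(v)$ for $n\ge1$. By (6) and (7),

$$U:=(X_n)_{n=k}^N=\Phi\big((c_nZ_n)_{n=1}^N\big).$$

On the other hand, $U':=\Phi\big((Z_n)_{n=1}^N\big)$ is independent of the past $H:=(X_n)_{n\le0}$. Lemma 1 gives

$$d_{TV}\big((H,U),(H,U')\big)\le\varepsilon:=\frac K\omega\sum_{n=k}^Nb_n .$$

Hence, for finite measurable partitions $(F_i)$ and $(G_j)$ of the state spaces of $H$ and $U$,

$$
\sum_{i,j}\big|\mathbb P(H\in F_i,\,U\in G_j)-\mathbb P(H\in F_i)\,\mathbb P(U'\in G_j)\big|\le2\varepsilon .
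$$

Replacing $U'$ by $U$ changes this sum by at most $2d_{TV}(U,U')\le2\varepsilon$. This proves (5). ∎

## 3. Time-varying ARCH($p$)

**Corollary 3.** *Assume (A1) and (A2), and let $a_j(n)=0$ for $j>p$. Then, for all $k\ge1$,*

$$\alpha(k)\le\beta(k)\le\frac{4KMp}{\omega}\,\rho^{k/p}.$$

*Proof.* We have $e_n\le M\rho^{n/p}$ for all $n$. This is clear for $n\le0$, and for $n\ge1$ induction in (4) gives $e_n\le\rho\cdot M\rho^{(n-p)/p}$. In (5), $b_n=0$ for $n\ge k+p$, and each of the $p$ remaining terms is at most $M\rho^{k/p}$. ∎

This completes the proof of both parts of (I). For $p\le2$ we have $\rho^{1/p}\le\sqrt\rho$, so the whole printed range of $\lambda$ is covered. For $p\ge3$ the printed statement holds once $\delta$ is decreased to $1-(1-\delta)^{2/p}$, a value for which (A1) remains true.

## 4. ARCH($\infty$)

Now let $a_j(n)=a_j$. Then $X$ is stationary, $\omega=a_0$ and $M=\mathbb EX_0$. For $n,k\ge1$, put

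$$
T_n=\sum_{j\ge n}a_j,\qquad g_n=\sum_{l=0}^{n-1}\psi_l\,T_{n-l},\qquad S_k=\sum_{n=1}^{k-1}T_{k-n}\,g_n+\sum_{n\ge k}T_n .
$$

**Corollary 4.** *Under (A1) and (A2),*

$$
\beta(k)\le\frac{4KM}{a_0}\,S_k,\qquad \beta(\mathcal X_{-\infty}^0,\mathcal X_k^k)\le\frac{4KM}{a_0}\,g_k .
\tag{8}
$$

*In particular, the bound (2) and its analogue in (III) hold for both $\alpha$ and $\beta$, with $C=2(2K)^\theta$.*

*Proof.* For $n\ge1$, (4) is the renewal equation $e_n=\sum_{j=1}^{n-1}a_je_{n-j}+MT_n$. By the definition of $\psi$, its solution is $e_n=Mg_n$. Therefore

$$b_k=e_k=Mg_k,\qquad \sum_{n\ge k}b_n=\sum_{i<k}T_{k-i}\,e_i=MS_k.$$

Theorem 2 with $N=\infty$ and with $N=k$ gives (8).

It remains to check that (8) implies the bounds of [FS]. Substituting $n=k+s-j$ in the definition of $P_{k,i}$ gives

$$P_{k,i}=\sum_{n=0}^{k-1}T_{k-n}\sum_{l=0}^{n}\psi_l\,a_{n-l+i}+T_{k+i}.$$

Drop the terms with $l=n$ and sum over $i\ge0$ to get $S_k\le\sum_iP_{k,i}$. Now use $\beta\le2$, the inequality $\min(1,x)\le x^\theta$, and the subadditivity of $x\mapsto x^\theta$:

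$$
\beta(k)\le2\min\Big(1,\ 2KM\sum_{i\ge0}\frac{P_{k,i}}{a_0}\Big)\le2(2K)^\theta M^\theta\sum_{i\ge0}\Big(\frac{P_{k,i}}{a_0}\Big)^\theta .
$$

By Jensen's inequality, $M^\theta\le(\mathbb EX_0^\nu)^{1-\theta}$, which proves (2). Since $g_k=\sum_iQ_{k,i}$, the same computation gives the bound in (III). ∎

**Polynomial rates.** Suppose that $a_j,\psi_j=O(j^{-d})$ with $d>1$. Then $T_n=O(n^{1-d})$. Splitting the sum defining $g_n$ at $l=n/2$ gives

$$g_n\le T_{\lceil n/2\rceil}\sum_{l\ge0}\psi_l+\sum_{l>n/2}\psi_l=O(n^{1-d}).$$

If $d>2$, both $T$ and $g$ are summable. The same splitting shows that the first sum in $S_k$ is $O(k^{1-d})$, so $S_k=O(k^{2-d})$. These estimates imply the polynomial rates in (II) and (III). For the remaining values of $d$, namely $d\le2$ in (II) and $d\le1$ in (III), those rates hold trivially because $\beta\le2$.

**Geometric rates.** If $a_j,\psi_j=O(q^j)$ with $0<q<1$, then $T_n=O(q^n)$, $g_n=O(nq^n)$ and $S_k=O(k^2q^k)$. This implies the rate $O(kq^{k/2})$ in (II).

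## 5. Sharpness and the three corrections

Nothing in this section is used in the proofs above. The lower bound below rests on the nonnegativity of ARCH covariances (see [GKL]) and on the covariance argument of [FS, Example 4.1].

**Proposition 5.** *Let the coefficients be constant in time and satisfy (A1). Let $Z_0$ be uniform on $[1-h,1+h]$, where $0<h<1$ and $(1+h)\rho<1$. Then (A2′) holds, $X$ is bounded, and there is $\eta>0$ such that*

$$\alpha\big(\sigma(X_0),\sigma(X_{jn})\big)\ge\eta\,a_j^{\,n}\qquad\text{for all }j,n\ge1 .$$

*Proof.* The integrand in (A2′) is at most $1/(2h)$. It vanishes outside the two intervals $[x/c,x]$ with $x=1\pm h$, whose total length is at most $2(c-1)$. So (A2′) holds with $K=1/h$. Induction in the construction of $X$ gives

$$X_n\le R:=\frac{(1+h)a_0}{1-(1+h)\rho}.$$

Let $\gamma(n)=\operatorname{Cov}(X_0,X_n)$. We have $\gamma(0)>0$ because $Z_0$ is not constant. Each $X_n$ is a sum, with nonnegative coefficients, of products of distinct $Z_i$. Two such products with $s$ common factors have covariance $(\mathbb EZ_0^2)^s-1\ge0$. Hence $\gamma\ge0$.

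For $n\ge1$, equation (1) now gives

$$\gamma(n)=\sum_{i\ge1}a_i\,\gamma(n-i)\ge a_j\,\gamma(n-j),$$

so $\gamma(jn)\ge a_j^{\,n}\gamma(0)$. Finally,

$$
\gamma(n)=\int_0^R\!\!\int_0^R\operatorname{Cov}\big(\mathbf 1_{\{X_0>x\}},\mathbf 1_{\{X_n>y\}}\big)\,dx\,dy\le R^2\,\alpha\big(\sigma(X_0),\sigma(X_n)\big).
$$

Take $\eta=\gamma(0)/R^2$. ∎

**1. The base $\rho^{1/p}$ is optimal.** Let $0<\lambda<\rho^{1/p}$. Choose positive $a_1,\dots,a_p$ with sum $\rho$ and with $a_p>\lambda^p$. Proposition 5 gives $\alpha(pn)/\lambda^{pn}\to\infty$. So no base smaller than $\rho^{1/p}$ is valid for the whole class of models, even under (A2′). For $p\ge3$ we have $\sqrt\rho<\rho^{1/p}$, so the printed range in (I) fails.

**2. The constant in (2) cannot depend on $\nu$ alone.** For small $\epsilon>0$, take $a_0=1$, $a_j=\epsilon^j$ and $Z_n=W_n+\epsilon^2\xi_n$. Here $W_n$ is uniform on $\{1/2,3/2\}$, $\xi_n$ is uniform on $[-1,1]$, and all these variables are independent. As in Proposition 5, (A2′) holds with a constant depending on $\epsilon$, and $X_n\le3$. With deterministic error bounds,

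$$X_0=W_0+O(\epsilon),\qquad X_1=W_1(1+\epsilon W_0)+O(\epsilon^2).$$

The four possible values of $W_1(1+\epsilon W_0)$ are at least $\epsilon/2$ apart. For small $\epsilon$, each of $X_0$ and $X_1$ therefore determines $W_0$, so $\alpha(\sigma(X_0),\sigma(X_1))\ge1/4$. But $P_{1,i}$ and $Q_{1,i}$ are $O(\epsilon^{i+1})$ uniformly in $i$. If $C$ depended only on $\nu$, the bounds in (II) and (III) at $k=1$ would tend to $0$ with $\epsilon$.

**3. The extra factor in [FS, Theorem 4.2] must be removed.** In Proposition 5, take $a_j=2\cdot4^{-j}$ for $j\ge1$. Since $\psi$ is bounded, the printed expression $\sum_{l=0}^{k-1}a_l\psi_la_{k-l+i}$ is $O(k4^{-k-i})$. The printed bound would then be $O(k^\theta4^{-\theta k})$, which is $o(2^{-k})$ because $\theta>1/2$. Proposition 5 with $j=1$ gives the lower bound $\eta2^{-k}$, a contradiction.
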